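# Sending a bivariate Gaussian over a Gaussian MAC: a short proof with translation-invariant codebooks

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lapidoth and Tinguely showed that uncoded transmission of a bivariate Gaussian source over a Gaussian multiple-access channel is optimal below an SNR threshold. They also found the exact high-SNR behaviour of optimal schemes. We give a short, self-contained proof of both results and of the outer and inner bounds behind them. Each encoder quantizes to the nearest point of a homogeneous Poisson process on all of $\mathbb R^n$. The quantization errors are then exactly independent of the sources and of each other, and decoding reduces to comparing volumes of balls.

## 1. The theorem

The source is an i.i.d. sequence of centred Gaussian pairs $(S_1,S_2)$. After scaling and a sign change, its covariance is
$$K=\begin{pmatrix}1&\rho\\ \rho&1\end{pmatrix},\qquad 0\le\rho\le1 .$$
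Bold letters denote vectors in $\mathbb R^n$. We use the **normalized** inner product $\langle\mathbf x,\mathbf y\rangle=\frac1n\sum_kx_ky_k$ and its norm.

Encoder $i\in\{1,2\}$ sends $\mathbf X_i=f_i(\mathbf S_i)$, subject to $\mathbb E\|\mathbf X_i\|^2\le P_i$, where $P_i>0$. The receiver sees $\mathbf Y=\mathbf X_1+\mathbf X_2+\mathbf Z$, where $\mathbf Z$ is independent white Gaussian noise of variance $N>0$. A pair $(D_1,D_2)$ is *achievable* if some sequence of encoders and decoders has
$$\limsup_{n\to\infty}\mathbb E\|\mathbf S_i-\hat{\mathbf S}_i(\mathbf Y)\|^2\le D_i\qquad(i=1,2).$$

The rate-distortion function $R(D_1,D_2)$ is the infimum of $I(S_1,S_2;\hat S_1,\hat S_2)$ subject to $\mathbb E(S_i-\hat S_i)^2\le D_i$. Logarithms are to base 2, and
$$Q=P_1+P_2+2\rho\sqrt{P_1P_2}.$$

**The scalar model.** For rates $R_1,R_2>0$ put
$$d_i=2^{-2R_i},\qquad q_i=1-d_i,\qquad t_i=q_id_i,\qquad \tilde\rho=\rho\sqrt{q_1q_2}.$$
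Let $(S_1,S_2)$, $W_1\sim\mathcal N(0,t_1)$, $W_2\sim\mathcal N(0,t_2)$ and $Z\sim\mathcal N(0,N)$ be independent. For real $\alpha_i,\beta_i$ define
$$U_i=q_iS_i+W_i,\qquad X_i=\alpha_iS_i+\beta_iU_i,\qquad Y=X_1+X_2+Z .$$
Then $\operatorname{Var}U_i=q_i$, and the correlation coefficient of $U_1$ and $U_2$ is $\tilde\rho$. Regress $Y$ on $(U_1,U_2)$ to write
$$Y=b_1U_1+b_2U_2+Z',\qquad Z'\text{ independent of }(U_1,U_2),\qquad N'=\operatorname{Var}Z'. \tag{1}$$

The following collects the main results of [1], numbered as in the arXiv version.

**Theorem (Lapidoth–Tinguely).**

**(a) Outer bound** [1, Thm 4.1]. Every achievable pair satisfies $R(D_1,D_2)\le\frac12\log(1+Q/N)$.

**(b) Uncoded transmission** [1, Thm 4.3]. Sending $\mathbf X_i=\sqrt{P_i}\,\mathbf S_i$ achieves
$$D_1^u=\frac{(1-\rho^2)P_2+N}{Q+N},\qquad D_2^u=\frac{(1-\rho^2)P_1+N}{Q+N}.$$
This pair is Pareto optimal, and so lies on the boundary of the achievable set, whenever
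$$P_2(1-\rho^2)^2\big(P_1+2\rho\sqrt{P_1P_2}\big)\le N\rho^2\big(2P_2(1-\rho^2)+N\big). \tag{2}$$

**(c) Inner bounds** [1, Thms 4.4 and 4.6]. Suppose that $\mathbb EX_i^2=\alpha_i^2d_i+(\alpha_i+\beta_i)^2q_i\le P_i$ and
$$\frac1{d_i}<\frac1{1-\tilde\rho^2}+\frac{b_i^2q_i}{N'}\quad(i=1,2),\qquad \frac1{d_1d_2}<\frac{\operatorname{Var}Y}{N'(1-\tilde\rho^2)}. \tag{3}$$
Then every pair with $D_i>\operatorname{Var}(S_i\mid U_1,U_2,Y)$ is achievable. This is the *superposition bound*.

In particular, suppose that
$$\frac1{d_i}<\frac1{1-\tilde\rho^2}+\frac{P_i}{N}\quad(i=1,2),\qquad \frac1{d_1d_2}<\frac{P_1+P_2+2\tilde\rho\sqrt{P_1P_2}+N}{N(1-\tilde\rho^2)}. \tag{4}$$
Then every pair with
$$D_1>d_1\frac{1-\rho^2q_2}{1-\tilde\rho^2},\qquad D_2>d_2\frac{1-\rho^2q_1}{1-\tilde\rho^2} \tag{5}$$
is achievable. This is the *vector-quantizer bound*.

**(d) High SNR** [1, Thm 4.5]. Fix $\rho$ and let $(P_1,P_2,N)$ vary along a sequence. Let $(D_1,D_2)$ be boundary points of the corresponding achievable sets, with $0<D_i\le1$ and $N/(P_iD_i)\to0$ for $i=1,2$. Then
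$$\frac QN\,D_1D_2\longrightarrow1-\rho^2 .$$

For $R_1\ne R_2$, the formulas for $b_i$ and $N'$ printed in [1, Thm 4.6] need a correction, which (1) incorporates. See Section 6.

## 2. Earlier proofs and what is new

Most of the work lies in (c), on which (d) depends. The proof in [1, Apps. E and G] uses codebooks on spheres and a long analysis of polar caps. The simplest later proof I know is by Minero, Lim and Kim [2]. They prove a hybrid coding theorem for finite alphabets by typicality, and reach the Gaussian case by discretization.

Both proofs must overcome the same obstacles. With a translation-invariant codebook, each obstacle disappears or takes a line or two.

| Task | In [1] | In [2] | Here |
|---|---|---|---|
| Find a good codeword | Cap-area estimates | Covering lemma | Probability that a ball is empty |
| Control the two chosen codewords jointly | Four angle events | Joint typicality | The errors are independent |
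| Handle dependence between index and codebook | Conditional-density lemma | A dedicated lemma | Memorylessness |
| Exclude wrong codewords | One- and two-cap estimates | Typical-set counting | Volume of a ball |
| Reach the Gaussian superposition bound | A second genie-aided analysis | Discretization | No further step |

General one-shot methods [3–5] are another alternative to typicality. They work through likelihood coders or through matching and refinement lemmas, and give bounds in terms of information densities. None of these is needed here. Unlike the Poisson process in [4], ours has no auxiliary time coordinate and is searched by Euclidean distance alone.

The main new contribution is the proof of (c) in Section 3. It combines two older ideas:

- Homogeneous Poisson codebooks were used for channel coding by Anantharam and Baccelli [6].
- Making the quantization error independent of the source by translation invariance is the principle of subtractive dither [7].

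For (a), I follow the maximal-correlation argument of [1], with a direct proof of the classical correlation inequality [8, 9]. For (b), a $2\times2$ trace inequality replaces both the closed-form computation of $R(D_1,D_2)$ in [1, App. A] and the verification that follows it. Tian, Chen, Diggavi and Shamai [10] also certify uncoded optimality without computing a region, for a more general class of problems.

Beyond textbook probability, entropy inequalities and the Hermite basis, we use only the following elementary property of a homogeneous Poisson process [11].

> **Memorylessness.** Given that the point nearest the origin is $\mathbf w$, the other points form a Poisson process of the same intensity on $\{\mathbf x:\|\mathbf x\|>\|\mathbf w\|\}$.

Indeed, list the points by increasing norm. The volumes of the centred balls through them are the arrival times of a Poisson process on the half-line, and their directions are independent and uniform.

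## 3. The inner bounds: proof of (c)

Consider the three regression residuals
$$L_0=U_2-\mathbb E[U_2\mid Y],\qquad L_1=U_1-\mathbb E[U_1\mid U_2,Y],\qquad L_2=U_2-\mathbb E[U_2\mid U_1,Y].$$
They are linear forms in $(U_1,U_2,Y)$. Let $e_0,e_1,e_2$ be their variances. By (1),
$$\frac1{e_i}=\frac1{q_i(1-\tilde\rho^2)}+\frac{b_i^2}{N'}\quad(i=1,2),\qquad e_0e_1\operatorname{Var}Y=q_1q_2(1-\tilde\rho^2)N'.$$
The first identity is the addition of Gaussian precisions. The second computes $\det\operatorname{Cov}(U_1,U_2,Y)$ by conditioning in two orders. Hence (3) says exactly that
$$e_1<t_1,\qquad e_2<t_2,\qquad e_0e_1<t_1t_2. \tag{6}$$

Fix $D_i>\operatorname{Var}(S_i\mid U_1,U_2,Y)$. All these conditional variances are continuous in $(\alpha,\beta)$, because $\operatorname{Cov}(U_1,U_2,Y)$ is nonsingular. After shrinking $(\alpha,\beta)$ slightly, we may therefore assume that $\mathbb EX_i^2<P_i$. Choose $r_j>e_j$, for $j=0,1,2$, such that (6) still holds with $r_j$ in place of $e_j$.

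**Encoding.** Let $\mathcal C_1,\mathcal C_2$ be homogeneous Poisson processes on $\mathbb R^n$, independent of each other and of the source and noise. Choose the intensity of $\mathcal C_i$ so that
$$\text{a ball of squared radius }r\text{ contains on average }(r/t_i)^{n/2}\text{ points of }\mathcal C_i. \tag{7}$$
Encoder $i$ finds the point $\mathbf U_i\in\mathcal C_i$ nearest to $q_i\mathbf S_i$, breaking ties lexicographically. It sends $\mathbf X_i=\alpha_i\mathbf S_i+\beta_i\mathbf U_i$. Put $\mathbf W_i=\mathbf U_i-q_i\mathbf S_i$, so that the vectors obey the same linear equations as the scalar model.

**The vectors imitate the scalar model.** Whatever the source and noise are, the shifted codebooks $\mathcal C_i-q_i\mathbf S_i$ have the joint law of $(\mathcal C_1,\mathcal C_2)$. The error $\mathbf W_i$ is the point of the $i$th shifted codebook nearest the origin. Hence $(\mathbf S_1,\mathbf S_2)$, $\mathbf W_1$, $\mathbf W_2$ and $\mathbf Z$ are independent, and each $\mathbf W_i$ has a rotation-invariant law.

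By (7),
$$\Pr(\|\mathbf W_i\|^2>r)=\exp\big(-(r/t_i)^{n/2}\big),$$
so $\|\mathbf W_i\|^2\to t_i$ in probability. By rotation invariance, the squared cosine between $\mathbf W_i$ and any independent nonzero vector has mean $1/n$.

Together with the law of large numbers, this shows that the Gram matrix of $(\mathbf S_1,\mathbf S_2,\mathbf W_1,\mathbf W_2,\mathbf Z)$ converges in probability to the covariance matrix of $(S_1,S_2,W_1,W_2,Z)$. So if $L$ is any linear form in the scalar variables, and $\mathbf L$ is the same form in the vectors, then
$$\|\mathbf L\|^2\to\mathbb EL^2\quad\text{in probability.} \tag{8}$$

**Decoding.** Call $(\mathbf u_1,\mathbf u_2)\in\mathcal C_1\times\mathcal C_2$ a *candidate* if it passes the three tests
$$\|L_j(\mathbf u_1,\mathbf u_2,\mathbf Y)\|^2\le r_j,\qquad j=0,1,2.$$
If there is exactly one candidate, the receiver forms $\hat{\mathbf S}_i$ by applying the linear form $\mathbb E[S_i\mid U_1,U_2,Y]$ to that candidate and $\mathbf Y$. Otherwise it outputs zero.

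By (8), the true pair is a candidate with probability tending to 1.

To count the other candidates, condition on $(\mathbf S_1,\mathbf S_2,\mathbf W_1,\mathbf W_2,\mathbf Z)$. This fixes $\mathbf U_1$, $\mathbf U_2$ and $\mathbf Y$. By memorylessness, the unused points of the two codebooks are independent Poisson processes, each with its original intensity outside a ball and with no points inside. So (7) remains an upper bound for them. There are three cases.

- *Only $\mathbf u_1$ is wrong.* Test 1 confines $\mathbf u_1$ to a fixed ball of squared radius $r_1$.
- *Only $\mathbf u_2$ is wrong.* Test 2 confines $\mathbf u_2$ to a fixed ball of squared radius $r_2$.
- *Both are wrong.* Test 0 confines $\mathbf u_2$ to a fixed ball of squared radius $r_0$. For each such $\mathbf u_2$, test 1 confines $\mathbf u_1$ to a ball of squared radius $r_1$.

The expected number of wrong candidates is therefore at most
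$$\Big(\frac{r_1}{t_1}\Big)^{n/2}+\Big(\frac{r_2}{t_2}\Big)^{n/2}+\Big(\frac{r_0r_1}{t_1t_2}\Big)^{n/2}\longrightarrow0 .$$

**A deterministic code.** Correct decoding and (8) show that the event
$$G=\big\{\|\mathbf X_i\|^2\le P_i,\ \ \|\hat{\mathbf S}_i\|\le2,\ \ \|\mathbf S_i-\hat{\mathbf S}_i\|^2\le D_i\ \text{ for }i=1,2\big\}$$
has probability $1-\varepsilon_n$, with $\varepsilon_n\to0$. Fix codebooks for which its conditional probability is at least $1-\varepsilon_n$.

Replace $\mathbf X_i$ by zero whenever $\|\mathbf X_i\|^2>P_i$, and replace $\hat{\mathbf S}_i$ by zero whenever $\|\hat{\mathbf S}_i\|>2$. The power constraints now always hold, and nothing changes on $G$. By Cauchy–Schwarz,
$$\mathbb E\|\mathbf S_i-\hat{\mathbf S}_i\|^2\le D_i+\sqrt{\varepsilon_n\,\mathbb E(\|\mathbf S_i\|+2)^4}=D_i+o(1).$$
This proves the superposition bound.

**The vector-quantizer bound.** Take $\alpha_i=0$ and $\beta_i=\sqrt{P_i/q_i}$. Then $b_i=\beta_i$ and $N'=N$, so (3) becomes (4). Adding precisions again gives
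$$\frac1{\operatorname{Var}(S_1\mid U_1,U_2)}=\frac1{1-\rho^2q_2}+\frac{q_1}{d_1}=\frac{1-\tilde\rho^2}{d_1(1-\rho^2q_2)},$$
and likewise for $S_2$. This yields (5). Since (4) and (5) are strict, the case $R_i=0$ follows by continuity. ∎

*Remark.* The codebooks need not be infinite. By (8), we may discard all points with $\|\mathbf u\|^2>q_i+\delta$, for any $\delta>0$. This leaves on average $((q_i+\delta)/t_i)^{n/2}=2^{n(R_i+O(\delta))}$ points. The scheme thus has the architecture and rates of the one in [1], with a different random quantizer.

## 4. The outer bound and uncoded optimality: proofs of (a) and (b)

**Lemma.** Let $\rho<1$ and let $(D_1,D_2)$ be achievable. Then there is a matrix $E$ with
$$0\prec E\preceq K,\qquad E_{ii}\le D_i,\qquad \det E\ge\frac{\det K}{1+Q/N}. \tag{9}$$

*Proof.* Fix a code of length $n$. Let $H_m$, for $m\in\mathbb Z_{\ge0}^n$, be the orthonormal Hermite basis for the standard Gaussian measure on $\mathbb R^n$. With the ordinary dot product,
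$$\mathbb E\big[e^{a\cdot\mathbf S_1-a\cdot a/2}\,e^{b\cdot\mathbf S_2-b\cdot b/2}\big]=e^{\rho\,a\cdot b}.$$
Comparing coefficients gives $\mathbb E[H_m(\mathbf S_1)H_l(\mathbf S_2)]=\rho^{|m|}\mathbf 1_{m=l}$.

Expand the $k$th input symbol as $X_{i,k}=\sum_mc_{i,k,m}H_m(\mathbf S_i)$. Cauchy–Schwarz gives
$$\sum_k\operatorname{Cov}(X_{1,k},X_{2,k})=\sum_k\sum_{m\ne0}\rho^{|m|}c_{1,k,m}c_{2,k,m}\le n\rho\sqrt{P_1P_2}.$$
Thus $\frac1n\sum_k\operatorname{Var}Y_k\le Q+N$.

Let $E^{(n)}$ be the average over $k$ of the error covariance matrices of the estimates $\mathbb E[(S_{1,k},S_{2,k})\mid\mathbf Y]$. Then $0\preceq E^{(n)}\preceq K$, and its diagonal entries are at most the distortions of the code.

Write $\mathbf S=(\mathbf S_1,\mathbf S_2)$. The Gaussian maximum-entropy bound and concavity of $\log\det$ give
$$\frac n2\log\frac{\det K}{\det E^{(n)}}\le h(\mathbf S)-h(\mathbf S\mid\mathbf Y)=h(\mathbf Y)-h(\mathbf Z)\le\frac n2\log\Big(1+\frac QN\Big).$$
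Any limit point $E$ of the matrices $E^{(n)}$ satisfies (9). ∎

If $\rho=1$, there is a single scalar source, and the same proof applies with $1\times1$ matrices. It gives $D_i\ge N/(Q+N)=D_i^u$, which proves both (a) and (b). For the rest of this section, let $\rho<1$.

**Proof of (a).** Write $(S_1,S_2)=\hat S+V$, with independent $\hat S\sim\mathcal N(0,K-E)$ and $V\sim\mathcal N(0,E)$. This test channel meets the distortion constraints. By (9), its mutual information is
$$\tfrac12\log(\det K/\det E)\le\tfrac12\log(1+Q/N).\qquad∎$$

**Proof of (b).** Put $x=(1-\rho^2)\sqrt{P_1P_2}/N$ and $y=(1-\rho^2)P_2/N$. After division by $N^2$, condition (2) factors as $(x-\rho)(x+\rho+2\rho y)\le0$. So it is equivalent to
$$\frac{\sqrt{P_1P_2}}N\le\frac\rho{1-\rho^2}. \tag{10}$$

Let $p=(\sqrt{P_1},\sqrt{P_2})^{\mathsf T}$ and $v=Kp$. Both vectors have positive entries, and $p^{\mathsf T}v=Q$. Uncoded transmission has error covariance
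$$E^u=K-\frac{vv^{\mathsf T}}{Q+N},\qquad\text{with inverse}\qquad M=K^{-1}+\frac{pp^{\mathsf T}}N .$$
The diagonal of $E^u$ is $(D_1^u,D_2^u)$, and $\det M=(1+Q/N)/\det K$.

Condition (10) says exactly that $M_{12}\le0$. So some real multiple $w$ of $(v_2,-v_1)^{\mathsf T}$ makes $\Lambda=M-ww^{\mathsf T}$ diagonal. Since $w\perp v$, we have
$$\Lambda v=Mv=(1+Q/N)\,p,\qquad w^{\mathsf T}E^uw=w^{\mathsf T}Kw .$$
The first identity shows that $\Lambda_{11},\Lambda_{22}>0$.

For any achievable pair, take $E$ from the Lemma. Then
$$\sum_i\Lambda_{ii}(D_i-D_i^u)\ge\operatorname{tr}\Lambda(E-E^u)=\big[\operatorname{tr}(ME)-2\big]+w^{\mathsf T}(K-E)w\ge0 .$$
The last step uses $E\preceq K$ and the AM–GM inequality $\operatorname{tr}(ME)\ge2\sqrt{\det M\det E}\ge2$. Thus the uncoded pair minimizes a positively weighted sum of the distortions, and is Pareto optimal. ∎

## 5. High SNR: proof of (d)

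By (9), every achievable pair, and hence every boundary point, satisfies
$$D_1D_2\ge\frac{(1-\rho^2)N}{Q+N}. \tag{11}$$
This also holds, trivially, when $\rho=1$. Since $N/Q\le N/(P_1D_1)\to0$, we get $\liminf QD_1D_2/N\ge1-\rho^2$.

Suppose that $QD_1D_2/N\ge c>1-\rho^2$ along a subsequence. Fix $\theta\in(0,1)$ with $\theta^3c>1-\theta^2\rho^2$, and choose rates so that
$$d_i=\min\{\theta D_i,\,1-\theta\}.$$
Then $P_id_i/N\to\infty$, so the two individual conditions in (4) eventually hold.

Also $Qd_1d_2/N\ge\theta^2c$ eventually. This is clear when $d_i=\theta D_i$ for both $i$. If instead, say, $d_1=1-\theta$, then $Qd_1d_2/N\ge(1-\theta)P_2d_2/N$, which tends to infinity.

Finally, $\tilde\rho\ge\theta\rho$, so
$$d_1d_2\,\frac{P_1+P_2+2\tilde\rho\sqrt{P_1P_2}}N\ge\theta^3c>1-\tilde\rho^2 .$$
This gives the last condition in (4).

The right-hand sides of (5) are at most $d_i$, and $d_i<D_i$. So $(D_1,D_2)$ is an interior point of the achievable set, a contradiction. ∎

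**The symmetric case.** Let $P_1=P_2=P$, and let $D^*$ be the infimum of those $D$ for which $(D,D)$ is achievable. Parts (b) and (d) give
$$D^*=\frac{(1-\rho^2)P+N}{2(1+\rho)P+N}\quad\text{if }(1-\rho^2)P\le\rho N,\qquad\qquad \lim_{P/N\to\infty}\sqrt{\frac PN}\,D^*=\sqrt{\frac{1-\rho}2}.$$
For $\rho<1$, the hypothesis of (d) follows from (11). For $\rho=1$, the limit follows from the first formula.

## 6. The coefficients printed in Theorem 4.6 of [1]

This section only compares statements and is not used above.

The matrix $\mathsf K(R_1,R_2)$ of [1] is our $\operatorname{Cov}(U_1,U_2,Y)$, and the distortion in [1, Thm 4.6] is $\operatorname{Var}(S_i\mid U_1,U_2,Y)$. The rate conditions there are (3), with $b_i$ written $\beta_i'$.

The proof in [1, App. G] requires the orthogonal decomposition (1). That decomposition comes from
$$\mathbb E[S_i\mid U_1,U_2]=(1-\rho q_ja_i)U_i+a_iU_j,\qquad a_i=\frac{\rho d_i}{1-\tilde\rho^2},\qquad\{i,j\}=\{1,2\}.$$
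The formulas printed in the January 2009 version agree with this when $R_1=R_2$, but not in general.

A correction is necessary. Take $\rho=P_1=P_2=1$, $(\alpha_1,\alpha_2)=(1,0)$, $q_1=1/4$ and $q_2\to1$. The printed formulas give $\beta_1'\to7/13$, $\beta_2'\to25/13$ and $N'=N+\nu_1$, where the supposed variance $\nu_1$ tends to $-9/52$.

For each $q_2$ near 1, choosing $N$ just above $-\nu_1$ satisfies all three printed rate conditions. This would allow $D_2\to0$ while $N\to9/52$, contradicting $D_2\ge N/(N+4)$. The other theorems of [1] proved above are unaffected.
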